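\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{On the co-degree threshold for tiling with\\ the Fano plane and other projective geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a $k$-graph $G$, let $t(n,G)$ be the least minimum co-degree that forces a perfect $G$-tiling in a $k$-graph on $n$ vertices. DeBiasio and Jiang asked for $t(n,\bF)$, where $\bF$ is the Fano plane. We prove that $t(n,\bF)=4n/7$ for all large $n$ divisible by $7$. We also prove a theorem of Hajnal--Szemer\'edi type: every finite projective geometry $G$ of dimension $m$ satisfies $t(n,G)\le(\frac{m}{m+1}+o(1))n$. This is sharp for all geometries of odd order in dimensions $2$ and $3$.
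\end{abstract}

\section{Introduction}

The \emph{minimum co-degree} $\delta_{k-1}(H)$ of a $k$-graph $H$ is the least number of edges containing a set of $k-1$ vertices. A \emph{$G$-tiling} of $H$ is a set of vertex disjoint copies of $G$, and a \emph{$G$-factor} is a tiling which covers $V(H)$. For $n$ divisible by $|V(G)|$, let $t(n,G)$ be the least $d$ such that every $n$-vertex $k$-graph with $\delta_{k-1}\ge d$ has a $G$-factor.

For graphs, Hajnal and Szemer\'edi \cite{HS} proved that $t(n,K_{m+1})=\frac{m}{m+1}n$, and K\"uhn and Osthus \cite{KO} found $t(n,G)$ up to an additive constant for every $G$. Much less is known when $k\ge3$. The known cases include a single edge \cite{RRS}, complete $k$-partite $k$-graphs (asymptotically) \cite{My}, $K_4^3$ \cite{KM,LM} and $K_4^3-e$ \cite{HLTZ}. The first non-tripartite $3$-graph on more than four vertices to be settled was the generalised triangle, by Bowtell, Kathapurkar, Morrison and Mycroft \cite{BKMM}.

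By a \emph{geometry of dimension $m\ge2$ and order $q\ge2$} we mean $PG_m(q)$ or, when $m=2$, any projective plane of order $q$. Its lines form a $(q+1)$-graph on $N=1+q+\dots+q^m$ points. The smallest is the Fano plane $\bF=PG_2(2)$. Let $\pi_q(G)$ be the co-degree density of $G$, that is, the limiting normalised co-degree which forces one copy. Mubayi \cite{M} showed that $\pi_2(\bF)=\frac12$. The exact threshold is due to Keevash \cite{K}, and DeBiasio and Jiang \cite{DJ} found a short proof. Keevash and Zhao \cite{KZ} proved that $\pi_q(PG_m(q))\le1-\frac1m$. Equality holds when $m\in\{2,3\}$ and either $q$ is odd or $q\equiv2\pmod 3$ \cite{KZ,ZG}; see \cite{FC} for further lower bounds.

DeBiasio and Jiang \cite[Problem 3]{DJ} asked for the value of $t(n,\bF)$. For a lower bound, let $n=7\ell$, take disjoint sets $A,B,C$ of sizes $3\ell+1$, $3\ell$, $\ell-1$, and take all triples which lie inside neither $A$ nor $B$. The minimum co-degree is $4\ell-1$. Every copy of $\bF$ meets $C$, because $\bF$ is not $2$-colorable, so there is no factor. This is the analogue of a construction of Koml\'os \cite{Ko} for graphs, and we show that it is optimal.

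\begin{theorem}\label{main}
If $n$ is sufficiently large and divisible by $7$, then $t(n,\bF)=4n/7$.
\end{theorem}

Planes of odd order behave differently. They have the same threshold as the triangle, which may be regarded as the plane of order $1$.

\begin{theorem}\label{geometry}
Let $G$ be a geometry of dimension $m$ and order $q$. Then $t(n,G)\le(\frac{m}{m+1}+o(1))n$. If $q$ is odd and $m\in\{2,3\}$, then $t(n,G)=(\frac{m}{m+1}+o(1))n$.
\end{theorem}

A smaller co-degree suffices if a few vertices may be left over.

\begin{theorem}\label{almost}
Let $G$ be a geometry of dimension $m$ and order $q$ with $N$ points, and let $\ep>0$. If $n$ is large, then every $n$-vertex $(q+1)$-graph $H$ with $\delta_q(H)\ge(1-\frac1m+\frac1{mN}+\ep)n$ has a $G$-tiling which covers $n-o(n)$ vertices. The constant is best possible whenever $\pi_q(G)=1-\frac1m$.
\end{theorem}

On the way we show that co-degree $(\frac12+o(1))n$ puts every vertex in a copy of $\bF$. This determines the covering density of $\bF$, which Falgas-Ravry and Zhao \cite{FZ} had placed between $\frac12$ and $\frac23$.

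The outline of the proofs is a familiar one. We use absorption \cite{RRS,LM} in its lattice form \cite{Han,KM}, and treat space, divisibility and covering separately, as in \cite{Lang}. The main new ingredients are a cloning lemma (Lemma \ref{clone}) and a divisibility argument for $\bF$ (Lemma \ref{div}). Cloned vertices already drive the proofs in \cite{DJ,KZ,M}. Ours are introduced one class at a time, much as in the layered hypergraphs of \cite{DLLWY,KPSS}.

Section \ref{lemmas} contains the general lemmas. We prove Theorem \ref{main} in Section \ref{fano} and the other two theorems in Section \ref{geo}. Section \ref{remarks} lists what remains open.

\section{Lemmas}\label{lemmas}

Let $k\ge3$. Let $H_1,H_2,\dots$ be $k$-graphs of orders $n_i\to\infty$ with $\delta_{k-1}(H_i)\ge(1-\beta)n_i$. We call their ultraproduct $H\subseteq V^k$ along a non-principal ultrafilter a \emph{limit of co-degree $1-\beta$}. We use the following facts about the Loeb probability measures $\mu$ on the powers of $V$ (see Elek and Szegedy \cite{ES}). The measure of an ultraproduct of sets is the ultralimit of their densities. Every measurable set differs from such an ultraproduct by a null set. Fubini's theorem holds.

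Let $W:V^k\to[0,1]$ be a symmetric version of the conditional expectation of $\one_H$ on the product of $k$ copies of the $\sigma$-algebra of $V$. For $v\in V$, define $W_v:V^{k-1}\to[0,1]$ in the same way from the link of $v$. Then
\begin{equation}\label{codeg}
\int W(\mathbf x,y)\,dy\ge1-\beta\quad\text{and}\quad\int W_v(\mathbf x',y)\,dy\ge1-\beta\qquad\text{for almost all }\mathbf x,\mathbf x'.
\end{equation}

A hypergraph is \emph{linear} if any two edges share at most one vertex. Fix $v\in V$ and a finite measurable partition of $V$. A \emph{pattern} is a linear $k$-graph, possibly with a root, together with a part $X_u$ of the partition for each non-root vertex $u$. It \emph{occurs} if its copies in $H$, with the root at $v$ and each $u$ in $X_u$, have positive measure.

In the integral that gives this measure we may replace each edge indicator by $W$, or by $W_v$ if the edge contains the root. Indeed, once the variables outside an edge are fixed, linearity makes the other factors a product of functions of one variable.

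Now consider a sequence $(x_1,T_1),\dots,(x_r,T_r)$ of points $x_i\in V$, called \emph{terms}, and measurable sets $T_i\subseteq V$. One should think of $T_i$ as the co-neighborhood of $k-1$ clones of $x_i$. A \emph{labeling} of a pattern is a partial map $\phi$ from its non-root vertices to $[r]$. A vertex with label $i$ takes the value $x_i$, and the unlabeled non-root vertices are variables. Each edge is given a weight by the first of these rules that applies.
\begin{enumerate}
\item[(i)] If $k-1$ of its vertices have label $i$, and the last is a variable or has a larger label, the weight is $\one_{T_i}(y)$, where $y$ is the value of the last vertex.
\item[(ii)] If no label is repeated, the weight is the value of $W$ (or of $W_v$, if the edge contains the root).
\item[(iii)] Otherwise the weight is $0$.
\end{enumerate}
Let $I(\phi)$ be the integral, over the variables, of the product of the edge weights and the indicators $\one_{X_u}$. Thus the pattern occurs if and only if $I(\emptyset)>0$.

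\begin{definition}
The sequence is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\mu(T_i)\ge1-\beta$ for all $i$, and \eqref{codeg} remains true when some entries of $\mathbf x$ or $\mathbf x'$ are fixed to be terms with distinct indices;
\item[(A2)] every pattern that has a labeling $\phi$ with $I(\phi)>0$ occurs.
\end{enumerate}
A \emph{$v$-admissible} sequence is defined with two changes. We only ask that $\mu(T_1)\ge1-2\beta$, and in rule (i) with $i=1$ the root may replace one of the $k-1$ vertices labeled $1$.
\end{definition}

The empty sequence is admissible. To build longer ones we need the following consequence of Ramsey's theorem.

\begin{lemma}\label{array}
For each $q$-set $\tau\subseteq\mathbb N$, let $f_\tau:V\to[0,1]$ satisfy $\int f_\tau\ge\alpha$. Then there are an infinite set $J\subseteq\mathbb N$ and a set $T$ with $\mu(T)\ge\alpha$ such that the following holds. For every $s$ and every family $M$ of disjoint $q$-subsets of $[s]$, as $i_1<\dots<i_s$ tend to infinity in $J$, the product $\prod_{\tau\in M}f_{\{i_l:\,l\in\tau\}}$ converges weakly in $L^2$ to a function $w_M$ which is positive almost everywhere on $T$.
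\end{lemma}

\begin{proof}
The products lie in a weakly compact metrizable set. So Ramsey's theorem and diagonalization give a set $J$ along which all the limits $w_M$ exist. Let $w$ be the limit for a single $q$-set, and let $T=\{w>0\}$. Then $\mu(T)\ge\int w\ge\alpha$.

Fix $M$ with $|M|=j\ge1$, and fix an integer $h$. Let $B_1<\dots<B_s$ be $h$-subsets of $J$ tending to infinity. For a $q$-set $\tau\subseteq[s]$, let $d_\tau$ be the average of $f_\sigma$ over the transversals $\sigma$ of $(B_l)_{l\in\tau}$. Then $d_\tau\to w$ and $\prod_{\tau\in M}d_\tau\to w_M$ weakly.

We claim that $\limsup\|d_\tau-d_{\tau'}\|_2^2=O(1/h)$ for all $\tau,\tau'$. By the triangle inequality, we may assume that $\tau'$ comes from $\tau$ by replacing some $l$ with $l+1\notin\tau$. Take disjoint transversals $\sigma,\sigma'$, each belonging to $\tau$ or $\tau'$, and list them in increasing order. Their order type is determined by the vector $\xi\in\{\pm\}^q$ of the signs of $\sigma_i-\sigma'_i$. Hence $\langle f_\sigma,f_{\sigma'}\rangle$ tends to a number $c(\xi)$, and $c(\xi)=c(-\xi)$. Up to $O(1/h)$, both $\|d_\tau\|_2^2$ and $\|d_{\tau'}\|_2^2$ tend to the average of $c$, while $\langle d_\tau,d_{\tau'}\rangle$ tends to the average of $c$ with one sign fixed. These averages are equal, which proves the claim.

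For any measurable $X$ and any $\tau\in M$, the claim and Jensen's inequality give
\[\int_Xw_M\ge\liminf\int_Xd_\tau^{\,j}-O(h^{-1/2})\ge\Big(\int_Xw\Big)^j-O(h^{-1/2}).\]
Let $h\to\infty$ and take $X=\{w_M=0\}$.
\end{proof}

\begin{lemma}[Cloning]\label{clone}
Given an admissible sequence, for almost every $x\in V$ there is a set $T$ such that appending $(x,T)$ gives an admissible sequence. The same holds for $v$-admissible sequences.
\end{lemma}

\begin{proof}
Let the sequence have length $r$. Only finitely many functions appear as factors in the integrals $I(\phi)$. Substitute $a\in V$ for one variable of each of them. This defines a measurable map $a\mapsto\Phi(a)$ into a finite product of $L^1$-spaces. We may take these spaces to be separable, since the factors are measurable for powers of one countably generated $\sigma$-algebra. So for almost every $x$, each set $B_i=\{a:\|\Phi(a)-\Phi(x)\|<1/i\}$ has positive measure. By Fubini's theorem, almost every $x$ also preserves the second part of (A1). Fix such an $x$, and choose $a_i\in B_i$ independently at random.

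Consider a pattern which does not occur, and a labeling $\phi$ with labels in $[r+1]$. Let $S=\phi^{-1}(r+1)$, identified with $[s]$, and let $\phi'$ be obtained by making the vertices of $S$ variables. Then $I(\phi')=0$. So the function $Q$ on $V^S$ obtained by integrating out only the other variables vanishes almost everywhere. There are countably many patterns and labelings. Hence, almost surely, every such $Q$ vanishes on every tuple $(a_{i_1},\dots,a_{i_s})$ with $i_1<\dots<i_s$, and \eqref{codeg} holds on all tuples of $a_i$ with distinct indices. Fix such a choice. Apply Lemma \ref{array} with $q=k-1$ and $f_\tau=W((a_i)_{i\in\tau},\cdot)$ to get $J$ and $T$, where $\mu(T)\ge1-\beta$.

We must show that $I(\phi)=0$. We may assume that every edge with two or more vertices in $S$ consists of $k-1$ vertices of $S$ and a variable, since any other such edge has weight $0$. For a variable $y$, the edges of this kind through $y$ meet $S$ in a family $M_y$ of disjoint sets, by linearity. Let $i_1<\dots<i_s$ tend to infinity in $J$. The product of the weights of these edges converges weakly to $\prod_yw_{M_y}(y)$, as one checks against product functions. Every other factor involves at most one vertex of $S$. So their product converges in $L^1$ to the function $P$ obtained by substituting $x$. Therefore
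\[0=\lim Q(a_{i_1},\dots,a_{i_s})=\int P\prod_yw_{M_y}(y).\]
Since each $w_{M_y}$ is positive almost everywhere on $T$, we get $I(\phi)=\int P\prod_{y:M_y\ne\emptyset}\one_T(y)=0$.

For $v$-admissible sequences only the step $r=0$ changes. Here we use
\[f_\tau=W((a_i)_{i\in\tau},\cdot)\,W_v((a_i)_{i\in\tau\setminus\{\max\tau\}},\cdot),\]
whose integral is at least $1-2\beta$. If an edge consists of the root, $k-2$ vertices of $S$ and a variable $y$, we add a dummy index $s+1$ to those $k-2$ vertices and put the resulting set in $M_y$. There is at most one such edge for each $y$, so the members of $M_y$ remain disjoint. Each $f_\tau$ is at most the weight it replaces, so the resulting integral is still $0$ and the proof goes through.
\end{proof}

Thus we may always choose a new term from any set of positive measure.

Let $G$ be a geometry of dimension $m$ and order $q$. Fix subspaces $G=G_0\supset G_1\supset\dots\supset G_m\supset G_{m+1}=\emptyset$, each a hyperplane of the one before. Call $G_j\setminus G_{j+1}$ the $j$th \emph{layer}; it has $q^{m-j}$ points. Every line has $q$ points in one layer and its remaining point in a later layer.

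\begin{lemma}\label{layers}
Given such a $G$ with $N$ points and $\beta,\ep>0$, there is $c>0$ such that the following holds for large $n$. Let $H$ have $n$ vertices and $\delta_q(H)\ge(1-\beta)n$, and let $U_0,\dots,U_m\subseteq V(H)$ satisfy $|U_j|\ge(j\beta+\ep)n$. Then at least $cn^N$ copies of $G$ have their $j$th layer in $U_j$ for every $j$.
\end{lemma}

\begin{proof}
Otherwise take a limit of counterexamples with $c\to0$, and the partition generated by the $U_j$. Choose terms $x_j\in U_j\cap T_0\cap\dots\cap T_{j-1}$ for $j=0,\dots,m$; these sets have measure at least $\ep$. Labeling the $j$th layer by $j$ and applying (A2) gives a contradiction.
\end{proof}

The last two lemmas of this section are versions of standard arguments.

\begin{lemma}\label{lp}
Let $G$ be a $k$-graph on $N$ vertices, let $c,\eta\in(0,1)$, and let $H$ be a $k$-graph of large order $n$. Suppose that for every $y:V(H)\to[0,\infty)$ which has mean less than $1$ and vanishes on at least $\eta n/N$ vertices, at least $cn^N$ copies of $G$ have total $y$-weight less than $N$. Then $H$ has a $G$-tiling missing at most $2\eta n$ vertices.
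\end{lemma}

\begin{proof}
Apply the weak regularity lemma \cite{Chung} to the $N$-graph formed by the vertex sets of copies of $G$. We get $t$ equal clusters, where $1/t,\ep\ll d\ll c,\eta$. Let $R$ be the $N$-graph of $\ep$-regular tuples of clusters with density at least $d$. Fewer than $cn^N$ copies lie outside these tuples. If $R$ has a fractional matching of size $(1-\eta)t/N$, then greedily removing copies from the regular tuples, in proportion to their weights, gives the tiling.

Otherwise, by duality, $R$ has a fractional vertex cover $z$ with values in $[0,1]$ and mean less than $(1-\eta)/N$. Lift $z$ to $V(H)$, with value $0$ outside the clusters, and let $z_0$ be its $\lceil\eta n/N\rceil$th smallest value. The mean of $\max(z,z_0)$ is less than $1/N$. So the hypothesis applies to $y=(z-z_0)_+/(1/N-z_0)$. A copy of $y$-weight less than $N$ has $z$-weight less than $1$, and so lies outside the tuples of $R$. This is a contradiction.
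\end{proof}

\begin{lemma}\label{absorb}
Let $G$ be a $k$-graph on $N$ vertices. Suppose that every limit of co-degree $1-\beta$ has the following two properties.
\begin{enumerate}
\item[(C)] For every $v\in V$, the $(N-1)$-tuples which form a copy of $G$ with $v$ have positive measure.
\item[(D)] If $p$ is prime and a measurable $g:V\to\ZZ_p$ has the same sum on almost all copies of $G$, then $g$ is constant almost everywhere.
\end{enumerate}
Then for every $\gamma>0$ there is $\eta>0$ such that every $H$ of large order $n$ with $\delta_{k-1}(H)\ge(1-\beta)n$ has a set $M$ of at most $\gamma n$ vertices with this property: $H[M\cup U]$ has a $G$-factor whenever $U\cap M=\emptyset$, $|U|\le\eta n$ and $N$ divides $|U|$.
\end{lemma}

\begin{proof}
By (C), there is $c_0>0$ such that every vertex of every such $H$ lies in at least $c_0n^{N-1}$ copies of $G$; otherwise take a limit of counterexamples. Say that a tuple $S$ \emph{links} $u$ and $v$ if both $S\cup\{u\}$ and $S\cup\{v\}$ have $G$-factors. In a limit, let $R$ be the set of pairs which, for some $t$, are linked by a set of $(tN-1)$-tuples of positive measure. Write $R(u)=\{v:(u,v)\in R\}$. We claim that almost every pair is in $R$.

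If $R(u)\cap R(v)$ has positive measure, then $(u,v)\in R$, since we may join two linking tuples through a common vertex. Call $X\subseteq V$ \emph{closed} if $R\cap(X\times(V\setminus X))$ is null. The closed sets form a $\sigma$-algebra which contains every $R(u)$. The sets in (C) have measure bounded away from $0$, so for some $K$, any $K$ vertices include a pair in $R$. It follows that $R(u)$ has positive measure for almost every $u$, and that the closed sets have finitely many atoms $X_1,\dots,X_r$. Hence $R(u)=X_i$, up to a null set, for almost every $u\in X_i$.

Suppose $r\ge2$. The \emph{index vector} of a set counts its vertices in each $X_i$. Consider the index vectors attained by a set of copies of positive measure, and let $\Lambda$ be the lattice generated by their differences. If $\Lambda$ were a proper subgroup of the zero-sum vectors in $\ZZ^r$, some nonzero homomorphism from that group to some $\ZZ_p$ would vanish on $\Lambda$, contrary to (D). So $e_1-e_2=\sum_s(\mathbf p_s-\mathbf p_s')$ for some such vectors $\mathbf p_s,\mathbf p_s'$.

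Take $u\in X_1$ and $v\in X_2$ as above, and independent random copies $G_s,G'_s$ with these index vectors. Match $\{v\}\cup\bigcup G_s$ with $\{u\}\cup\bigcup G'_s$ within atoms. Almost surely every matched pair is in $R$. The copies, together with one linking tuple for each pair, link $u$ and $v$. So $(u,v)\in R$, which is impossible for almost all such pairs because $X_1$ is closed. This proves the claim.

Return to a finite $H$, and assume $\gamma\ll c_0$. Call two vertices \emph{$c$-close} if, for some $t\le1/c$, at least $cn^{tN-1}$ tuples of length $tN-1$ link them. Call a vertex \emph{good} if it is $c$-close to $2n/3$ vertices. By the claim, there is $c>0$, independent of $H$, such that all but $\gamma n/(2N)$ vertices are good. Joining linking tuples and padding with copies of $G$ shows that, for a fixed $t$, any two good vertices are linked by $\Omega(n^{tN-1})$ tuples of length $tN-1$.

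Given good vertices $v_1,\dots,v_N$, take a copy of $G$ on good vertices $u_1,\dots,u_N$ and disjoint tuples linking $u_i$ and $v_i$. Their union has a factor both with and without $v_1,\dots,v_N$, and there are $\Omega(n^{tN^2})$ such \emph{absorbers}. Select each $tN^2$-set with probability $\xi n^{1-tN^2}$, for a small $\xi>0$. Discard the sets with no factor and the $O(\xi^2n)$ sets which meet another. By the Chernoff and Markov inequalities, with positive probability the remaining sets cover at most $\gamma n/2$ vertices and include $\eta n$ absorbers for each good $N$-set, for some fixed $\eta>0$. Finally, cover the remaining vertices which are not good greedily by disjoint copies of $G$. Let $M$ consist of all the vertices used.
\end{proof}

\section{The co-degree threshold for tiling with the Fano plane}\label{fano}

Here $k=3$ and $\delta=1-\beta$. For a term $a=x_i$ of an admissible sequence, write $N_a=N(aa)=T_i$. For distinct terms $a,b$, write $N(ab)=\{y:W(a,b,y)>0\}$. All these sets have measure at least $\delta$. Call three distinct terms an \emph{edge} if $W$ is positive on them, and call $aab$ an edge if $b$ comes after $a$ and lies in $N_a$. Thus a new term $y$ forms an edge $aby$ exactly when $y\in N(ab)$.

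Label one point of $\bF$ by $u$, and label the three pairs collinear with it by $aa$, $bb$ and $ww'$. By (A2), this pattern occurs whenever the terms $a,b,u,w,w'$, not necessarily distinct, are such that
\begin{equation}\label{config}
aau,\quad bbu,\quad abw,\quad abw',\quad uww'\quad\text{are edges.}
\end{equation}
We denote this configuration by $(ab;u;ww')$.

\begin{lemma}\label{cover}
If $\delta>1/2$, then (C) holds for $\bF$.
\end{lemma}

\begin{proof}
Choose $a$, then $b$ with $W_v(a,b)>0$, then $u\in N_a\cap N_b$, and then $w\in N(ab)$ with $W_v(u,w)>0$. Use the labeling above with the root in place of $w'$.
\end{proof}

This gives the covering result stated in the introduction. For the next lemma, note that $9/16<4/7$.

\begin{lemma}\label{div}
If $\delta>9/16$, then (D) holds for $\bF$.
\end{lemma}

\begin{proof}
Suppose that $g$ is not constant and has sum $\kappa$ on almost all copies. Partition $V$ by the value of $g$. Every configuration $(ab;u;ww')$ then satisfies
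\begin{equation}\label{sum}
2g(a)+2g(b)+g(u)+g(w)+g(w')=\kappa.
\end{equation}
Statements about sets are meant up to null sets. To show that a set is empty, it is enough to show that a new term from it would violate \eqref{sum}.

\medskip
{\it Case 1.} $p$ is odd.

Adding a constant to $g$, we may assume that no nonzero value is taken on more than half of $V$. Let $C_a$ be the set of values taken with positive measure on $N_a$. For terms $b,c\in N_a$ and $y\in N_a\cap N(bc)$, the configuration $(aa;b;cy)$ shows that $C_a+C_a\subseteq\kappa-4g(a)-C_a$. By the Cauchy--Davenport theorem, $C_a$ is either $\ZZ_p$ or a singleton. In the second case $C_a=\{0\}$ and $4g(a)=\kappa$.

Choose $a_1$ with $4g(a_1)\ne\kappa$, so that $C_{a_1}=\ZZ_p$. Let $c_i=1$ for odd $i$ and $c_i=2$ for even $i$. Given $C_{a_i}=\ZZ_p$, choose $a_{i+1}\in N_{a_i}$ with $4g(a_i)+2g(a_{i+1})+c_i=\kappa$. By $(a_ia_i;a_{i+1};a_{i+1}y)$, we have $g=c_i$ on $N_{a_i}\cap N_{a_{i+1}}$. In particular $C_{a_{i+1}}=\ZZ_p$. A point with $g\ne1$ misses $N_{a_i}\cap N_{a_{i+1}}$ for all odd $i$, and a point with $g=1$ misses it for all even $i$. So no point lies in more than five of $N_{a_1},\dots,N_{a_9}$. Hence $\delta\le5/9$, a contradiction.

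\medskip
{\it Case 2.} $p=2$.

Adding a constant to $g$, we may assume that $\kappa=0$. Let $Y=g^{-1}(0)$, $Z=g^{-1}(1)$ and $\zeta=\mu(Z)>0$. Now \eqref{sum} says that an even number of $u,w,w'$ lie in $Z$. A \emph{chain} is a list of terms in which $aab$ is an edge whenever $a$ precedes $b$. By $(aa;b;by)$,
\begin{equation}\label{P1}
N_a\cap N_b\subseteq Y\quad\text{for every chain }a,b,
\end{equation}
and the terms of a chain from the third onwards lie in $Y$. For a fixed term $z\in Z$, write $L(u)=N(zu)$. By $(zu;u';zy)$,
\begin{equation}\label{P2}
L(u)\cap L(u')\subseteq Z\quad\text{for every chain }z,u,u'.
\end{equation}

We first prove that \emph{$N_a\subseteq Y$ for every term $a$ of every admissible sequence.} Suppose that $\zeta_a:=\mu(N_a\cap Z)>0$. Choose $z\in N_a\cap Z$ and continue to a chain $a,z,y_1,\dots,y_{t-1}$. The configuration $(aa;y_i;zy)$ gives $N_a\cap L(y_i)\subseteq Z$. With \eqref{P2}, this shows that $N_a,L(y_1),\dots,L(y_{t-1})$ are disjoint within $Y$. Hence
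\begin{equation}\label{up}
t\delta\le1+(t-2)\zeta+\zeta_a.
\end{equation}
The chain cannot be extended forever. If $\zeta\le1/2$, this follows from \eqref{up}. If $\zeta>1/2$, it follows from \eqref{P1}, since each $N_u\cap Z$ has measure at least $\delta-1/2$. So we may assume that the $t+1$ sets $N_u$ of the chain have empty intersection. Then $t\ge2$, and by \eqref{P1},
\begin{equation}\label{down}
(t+1)\delta\le t(1-\zeta)+\zeta.
\end{equation}
Adding \eqref{up} and \eqref{down} gives $(2t+1)\delta\le t+1$, so $t\le3$. Write $y=y_1$.

Suppose $t=3$. By \eqref{down} we have $\zeta<1/2$, so we can choose $w\in L(y)\cap Y$. By \eqref{P1} and $(zy;u;zw)$, the set $N_z\cap N_y\cap L(w)$ is empty. Moreover, $N_a\cap Z$ misses both $N_z$ and $N_y$. Thus $3\delta\le2-\zeta_a$. Adding \eqref{up} and half of \eqref{down} gives $8\delta\le9/2$, a contradiction.

Suppose $t=2$. Since $4\delta>2$, some three of $N_a,N_z,N_y,L(y)$ intersect. Now $N_a\cap N_z\cap N_y$ is empty, and $N_a\cap L(y)\subseteq N_a\cap Z$ misses $N_z$ and $N_y$. So we can choose $x\in N_z\cap N_y\cap L(y)$, and $x\in Y$. Consider a new term $u\in L(y)\cap N_x$. The configuration $(zy;x;xu)$ shows that $u\in Y$, and so $u\notin N_a$. Then $(zx;u;zy)$ shows that $u\notin N_z$, and $(yx;u;yz)$ shows that $u\notin N_y$. It follows that
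\[\one_{N_a}+\one_{N_z}+\one_{N_y}+2\cdot\one_{L(y)}+2\cdot\one_{N_x}\]
is at most $4$ on $Y$ and at most $3$ on $Z$. So $7\delta\le4-\zeta$. By \eqref{up} we have $2\delta\le1+\zeta$, and hence $\delta\le5/9$. This contradiction proves that $N_a\subseteq Y$ always.

Put $\lambda=1-\zeta-\delta\ge0$ and $\theta=2\delta-1$. Every set $Y\setminus N_a$ has measure at most $\lambda$, and every set $N(ab)\cap Y$ has measure at least $\delta-\zeta=\lambda+\theta$. For a chain $z,u_1,\dots,u_t$ with $z\in Z$, \eqref{P2} gives
\begin{equation}\label{length}
t(\lambda+\theta)\le1-\zeta.
\end{equation}
Take such a chain with $t$ maximum over all admissible sequences; then $t\ge2$. Let $K=Y\cap N_z\cap N_{u_1}\cap\dots\cap N_{u_{t-1}}$, so that $\mu(K)\ge1-\zeta-t\lambda$. By maximality, every further term $a\in K$ has $N_a\cap K=\emptyset$. Hence $Y\setminus(N_a\cup K)$ has measure at most $s:=\lambda-\mu(K)$.

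Choose $a\in K$. We show that $\theta\le s$.
\begin{itemize}
\item If $L(a)$ meets $K$, choose $b\in L(a)\cap K$ and then $w\in N(ab)\cap Y$. By $(ab;u;zw)$, the set $L(w)$ misses $N_a\cap N_b$. So $\lambda+\theta\le\mu(L(w)\cap Y)\le\mu(K)+2s=\lambda+s$.
\item Otherwise choose $b\in L(a)\cap N_a$. By $(ab;u;az)$, the set $L(a)$ misses $N_a\cap N_b$. So $L(a)\cap Y$ is covered by $Y\setminus(N_a\cup K)$ and $Y\setminus N_b$, and again $\lambda+\theta\le s+\lambda$.
\end{itemize}
Therefore $(t+1)\lambda\ge1-\zeta+\theta$, and \eqref{length} gives $\lambda\ge(t+1)\theta\ge3\theta$. Using \eqref{length} once more,
\[\delta=1-\zeta-\lambda\ge\lambda+2\theta\ge5(2\delta-1).\]
Thus $\delta\le5/9$, a final contradiction.
\end{proof}

Next we find an almost perfect tiling, unless $H$ resembles the construction in the introduction.

\begin{lemma}\label{nonext}
Let $0<\alpha\le1/7$, $0<\gamma\le\alpha/50$ and $\eta>0$, and let $n$ be large. Suppose that $H$ has $n$ vertices, $\delta_2(H)\ge(\frac47-\gamma)n$, and every set of at least $(\frac67-\alpha)n$ vertices contains at least $\alpha n^7$ copies of $\bF$. Then $H$ has an $\bF$-tiling missing at most $2\eta n$ vertices.
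\end{lemma}

\begin{proof}
Take $y$ as in Lemma \ref{lp}, and let $y(s)$ be its $\lceil sn\rceil$th smallest value. If $y(\frac67-\alpha)<1$, then the lightest $\lceil(\frac67-\alpha)n\rceil$ vertices contain the required copies. So assume $y(\frac67-\alpha)\ge1$. Put $y_1=y(\frac37+2\gamma)$ and $y_2=y(\frac67+3\gamma)$. Both are at most $8$, since the mean is less than $1$. Hence
\[7>7\int_0^1y(s)\,ds\ge3y_1+7\alpha(1-y_1)_++y_2-280\gamma\ge2y_1+y_2+7\alpha-280\gamma\ge2y_1+y_2.\]
Apply Lemma \ref{layers} to the sets where $y=0$, $y\le y_1$ and $y\le y_2$. It gives $\Omega(n^7)$ copies of weight at most $2y_1+y_2<7$. Now use Lemma \ref{lp}.
\end{proof}

Call $H$ \emph{$\alpha$-extremal} if it has two disjoint sets of at least $(\frac37-\alpha)n$ vertices, each containing at most $\alpha n^3$ edges.

\begin{lemma}\label{stab}
For every $\alpha'>0$ there is $\alpha>0$ such that the following holds for $H$ of large order $n$. If $\delta_2(H)\ge4n/7$ and some set $U$ of at least $(\frac67-\alpha)n$ vertices contains fewer than $\alpha n^7$ copies of $\bF$, then $H$ is $\alpha'$-extremal.
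\end{lemma}

\begin{proof}
In a limit of counterexamples with $\alpha\to0$, we have $\mu(U)\ge6/7$, and the copies inside $U$ form a null set. Choose $a\in U$ and put $A=N_a\cap U$. Choose $b\in A$ and put $B=N_b\cap U$. Both sets have measure at least $3/7$. They are disjoint up to a null set, by $(aa;b;by)$. If $\int_{A^3}W>0$, we could choose an edge $uww'$ of three new terms in $A$, and $(aa;u;ww')$ would occur inside $U$. So the edges inside $A$ form a null set, and likewise for $B$. Replacing $A$ and $B$ by ultraproducts of sets shows that some of the counterexamples are $\alpha'$-extremal.
\end{proof}

The exact co-degree condition is needed only in the next lemma.

\begin{lemma}\label{ext}
There is $\alpha>0$ such that every $\alpha$-extremal $H$ of large order $n=7\ell$ with $\delta_2(H)\ge4\ell$ has an $\bF$-factor.
\end{lemma}

\begin{proof}
Let $\alpha\ll\ep\ll\rho\ll1$. Let $A^*,B^*$ be the two sparse sets, shrunk to size $\lceil(\frac37-\alpha)n\rceil$, and let $C^*$ be the rest. Every co-neighborhood misses at most $3\ell$ vertices. So a pair with $d$ co-neighbors in $A^*$ misses at most $d+\alpha n$ vertices outside $A^*$, and the same holds for $B^*$.

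Call a triple \emph{bad} if it is an edge inside $A^*$ or $B^*$, or a non-edge with exactly two vertices in $A^*$ or exactly two in $B^*$. There are $O(\alpha n^3)$ bad triples. Call a vertex \emph{typical} if it lies in at most $\ep n^2$ of them. All but $\ep n$ vertices are typical. Let $A_0,B_0,C_0$ be the sets of typical vertices in $A^*,B^*,C^*$.

Let $d_A(v)$ and $d_B(v)$ count the pairs of the link of $v$ inside $A^*$ and inside $B^*$. Partition $V(H)$ into
\begin{align*}
A&=\{v:d_A(v)<\rho n^2\le d_B(v)\},& C&=\{v:d_A(v),d_B(v)\ge\rho n^2\},\\
B&=\{v:d_B(v)<\rho n^2\le d_A(v)\},& D&=\{v:d_A(v),d_B(v)<\rho n^2\}.
\end{align*}
Then $A_0\subseteq A$, $B_0\subseteq B$ and $C_0\subseteq C$. By the first paragraph, the link of a vertex of $A\cup D$ misses at most $3\rho n^2$ pairs between $A^*$ and its complement. The same holds for $B\cup D$ and $B^*$.

The \emph{type} of a copy of $\bF$ lists its numbers of vertices in $A\cup D$, $B$ and $C$. We use three ways of building copies. In each, the added vertices are typical and can avoid any $O(\ep n)$ given vertices.
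\begin{enumerate}
\item[(E1)] \emph{An edge inside $B\cup C$ with two typical vertices extends to a copy by four vertices of $A_0$. The same holds with $A$ and $B$ exchanged.} We need four vertices whose three perfect matchings lie in the three links. There are $\Omega(\rho^2n^4)$ choices of two disjoint pairs of $A^*$ in the link of the third vertex, and only $O(\ep n^4)$ of them fail.
\item[(E2)] \emph{Every vertex lies in a copy of type $(4,2,1)$ or $(2,4,1)$.} For $v\in C$, apply (E1) to an edge formed by $v$ and a pair in $B_0$. For $v\in A\cup D$, choose at random two vertices of $B_0$ and one of $C_0$ to form a line, and three vertices of $A_0$. Each of the seven triples needed fails with probability $O(\rho)$. The case $v\in B$ is symmetric.
\item[(E3)] \emph{An edge $abc$ with $a\in A_0$, $b\in B$, $c\in C_0$ extends to a copy of type $(3,3,1)$.} Choose $a',a''\in A_0$ and $b',b''\in B_0$ at random. Each of $ca'a''$, $cb'b''$, $aa'b'$, $aa''b''$, $ba'b''$, $ba''b'$ fails with probability $O(\rho)$.
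\end{enumerate}

We first remove $O(\ep n)$ disjoint copies so that the remainder is \emph{balanced}: exactly one seventh of it lies in $C$, and it has an even number of vertices in $B$. Put $t=\ell-|C|$, so that $|t|=O(\ep n)$.

\medskip
{\it Case 1.} $|A|=|B|=3\ell$ and $|C|=\ell$.

If $\ell$ is even, there is nothing to do. Otherwise take $a\in A_0$ and $c\in C_0$. As $|A\cup C|-2<4\ell$, they have a co-neighbor in $B$. Remove one copy given by (E3).

\medskip
{\it Case 2.} The sizes are not those of Case 1.

If $t\ge0$, we begin by removing $t+1$ copies which avoid $C$. For this step assume, by symmetry, that $|A|\ge|B|$. A pair in $A_0$ has at least $|A|+|D|-3\ell$ co-neighbors in $A\cup D$, and on average at most $|D|/4$ in $D$. So on average it has at least
\[|A|+\tfrac34|D|-3\ell=\tfrac12(t+|A|-|B|)+\tfrac14|D|\ge\tfrac14(t+1)\]
co-neighbors in $A$. Thus at least $(t+1)n^2/200$ edges inside $A$ have two typical vertices. No vertex lies in more than $2\rho n^2$ of these edges. So we can greedily choose $t+1$ disjoint ones and extend them by (E1).

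Whatever the sign of $t$, the number of remaining vertices in $C$ now exceeds one seventh of the remainder by an integer $s$ with $1\le s=O(\ep n)$. Any unused pair in $C_0$ has an unused co-neighbor in $A_0\cup B_0$. By (E1), this gives a copy of type $(1,4,2)$ or $(4,1,2)$, whose removal lowers $s$ by one. Repeat until $s=1$.

If some unused edge meets each of $A_0,B_0,C_0$, set aside a copy of type $(3,3,1)$ and lower $s$ to $0$. Then remove the reserved copy or not, as the parity of $B$ requires. If there is no such edge, take unused $a\in A_0$, $b\in B_0$ and $c\in C_0$. Both $ac$ and $bc$ must have unused co-neighbors in $C_0$. So both types $(1,4,2)$ and $(4,1,2)$ are available, and one of them leaves a balanced remainder.

\medskip
In both cases, now cover the remaining atypical vertices by (E2). What is left is balanced and typical. Its parts have sizes $4x+2y$, $2x+4y$ and $x+y$, for some integers $x,y\ge n/15$. Split it into seven sets of size $x$ arranged as in type $(4,2,1)$, and seven sets of size $y$ arranged as in type $(2,4,1)$. In either system, all but an $O(\ep)$ fraction of the transversals through any given vertex contain $\bF$. Daykin and H\"aggkvist \cite{DH} proved that an $r$-partite $r$-graph with parts of size $x$ and all vertex degrees greater than $(1-\frac1r)x^{r-1}$ has a perfect matching. Applying this to both systems completes the factor.
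\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound was given in the introduction. Let $\delta_2(H)\ge4n/7$. By Lemmas \ref{stab} and \ref{ext}, we may assume, for a small fixed $\alpha>0$, that every set of at least $(\frac67-\alpha)n$ vertices contains at least $\alpha n^7$ copies of $\bF$. By Lemmas \ref{cover} and \ref{div}, we can apply Lemma \ref{absorb} with $\gamma=\alpha/100$ to obtain $\eta$ and $M$. Lemma \ref{nonext}, with $\alpha/2$ and $\eta/2$, tiles all but $\eta n$ vertices of $H-M$. The set $M$ absorbs the rest.
\end{proof}

\section{Tiling with projective geometries}\label{geo}

Throughout this section $G$ is a geometry of dimension $m$ and order $q$ with $N$ points.

\begin{proof}[Proof of Theorem \ref{almost}]
Put $\beta=\frac1m(1-\frac1N)-\ep$. Let $p_j$ be the proportion of the points of $G$ in layers $0,\dots,j-1$. The layers decrease in size and $p_m=1-\frac1N$, so $p_j\ge jp_m/m\ge j\beta+\ep$ for $1\le j\le m$. Fix $\eta>0$, take $y$ as in Lemma \ref{lp}, and let $y(s)$ be its $\lceil sn\rceil$th smallest value. Apply Lemma \ref{layers} to $U_0=\{y=0\}$ and $U_j=\{y\le y(p_j)\}$. We get $\Omega(n^N)$ copies of weight at most
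\[N\sum_{j=1}^m(p_{j+1}-p_j)\,y(p_j)\le N\int_0^1y(s)\,ds<N.\]
So Lemma \ref{lp} gives a tiling which misses at most $2\eta n$ vertices.

Now suppose $\pi_q(G)=1-\frac1m$, and let $\xi>0$ be small. Take a $G$-free $(q+1)$-graph of relative co-degree $1-\frac1m-o(1)$ on $(1-\frac1N+\xi)n$ vertices. Add $(\frac1N-\xi)n$ new vertices and all edges meeting them. The co-degree is at least $(1-\frac1m+\frac1{mN}-\xi)n$, and every tiling misses at least $N\xi n$ vertices.
\end{proof}

For odd $q$ there is a parity obstruction at a larger co-degree. It is related to the parity constructions and counting identities which Keevash and Zhao \cite{KZ} and Zhang and Ge \cite{ZG} used to exclude a single copy.

\begin{example}\label{parity}
Let $q$ be odd, $m\in\{2,3\}$ and $N\mid n$. Partition $n$ vertices into sets $V_1,\dots,V_{m+1}$ of sizes $\frac n{m+1}+O(1)$. If $m=2$, require $|V_1|\not\equiv n/N\pmod2$. If $m=3$, require $|V_1|\not\equiv|V_2|\pmod2$. The edges are the $(q+1)$-sets which have odd intersection with exactly two parts.
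\end{example}

\begin{proposition}\label{lower}
The $(q+1)$-graph in Example \ref{parity} has minimum co-degree $\frac m{m+1}n-O(1)$ and has no $G$-factor.
\end{proposition}

\begin{proof}
A $q$-set has odd intersection with one or three parts. In either case, a new vertex from any part, with at most one exception, completes it to an edge. This gives the co-degree.

Suppose a copy of $G$ has $n_i$ points in $V_i$, and let $w$ be the number of odd $n_i$. Any two points lie on exactly one line, so
\[\binom w2\equiv\sum_{i<j}n_in_j=\sum_{L}\sum_{i<j}|L\cap V_i|\,|L\cap V_j|\equiv e(G)\pmod2,\]
where $L$ runs over the lines. Also $w\equiv N\pmod 2$.

If $m=2$, then $N=e(G)$ is odd, so $w=3$. A factor would then force $|V_1|\equiv n/N\pmod2$. If $m=3$, then $N$ and $e(G)=(q^2+1)(q^2+q+1)$ are even, so $w\in\{0,4\}$. A factor would then force $|V_1|\equiv|V_2|\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}]
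The lower bounds are given by Proposition \ref{lower}. For the upper bound, fix $\beta<\frac1{m+1}$. We check (C) and (D) in a limit of co-degree $1-\beta$.

Fix a finite partition, a part $X$ of positive measure, and any $v\in V$. Build a $v$-admissible sequence with $x_1\in X$ and $x_{j+1}\in T_1\cap\dots\cap T_j$ for $j\le m$. This is possible because these intersections have measure at least $1-(m+1)\beta>0$. Give the $j$th layer of $G$ the label $j+1$. Every line then has weight $1$, and this remains true if one point labeled $1$ is made the root. So both patterns occur. The rooted one gives (C).

For (D), suppose $g$ has sum $\kappa$ on almost all copies, and partition $V$ by the value of $g$. The unrooted pattern has sum $\kappa$. So the non-root vertices of the rooted pattern have sum $\kappa-g(X)$. This holds for every $v$, and Fubini's theorem gives $g(v)=g(X)$ for almost every $v$.

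Apply Lemma \ref{absorb} with a small $\gamma$. Since $\frac1{m+1}<\frac1m(1-\frac1N)$, Theorem \ref{almost} tiles all but $o(n)$ vertices of $H-M$. The set $M$ absorbs the rest.
\end{proof}

\section{Concluding remarks}\label{remarks}

The compactness arguments give no explicit bound on how large $n$ must be. The cloning lemma also depends on linearity, so it says nothing about the co-degree density of $K_4^3$.

We have not determined the threshold for planes of even order $q\ge4$. For these, Theorem \ref{almost} gives an almost perfect tiling at relative co-degree $\frac12+\frac1{2N}$, and this is sharp when $q\equiv2\pmod3$. Our proofs of (C) and (D), however, need relative co-degree above $\frac23$.

\begin{problem}
Let $q\ge8$ be an odd power of $2$. Is $t(n,PG_2(q))=\big(\frac12+\frac1{2(q^2+q+1)}+o(1)\big)n$?
\end{problem}

With five or more parts, the rule in Example \ref{parity} no longer gives co-degree $\frac m{m+1}n-O(1)$.

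\begin{problem}
Is the upper bound in Theorem \ref{geometry} sharp for odd $q$ and $m\ge4$?
\end{problem}

\begin{thebibliography}{99}\small
\bibitem{BKMM} C. Bowtell, A. Kathapurkar, N. Morrison and R. Mycroft, Perfect tilings of 3-graphs with the generalised triangle, arXiv:2505.05606.
\bibitem{Chung} F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms} 2 (1991).
\bibitem{DH} D. E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, \emph{Bull. Austral. Math. Soc.} 23 (1981).
\bibitem{DJ} L. DeBiasio and T. Jiang, On the co-degree threshold for the Fano plane, \emph{European J. Combin.} 36 (2014); arXiv:1204.1927.
\bibitem{DLLWY} L. Ding, A. Lamaison, H. Liu, S. Wang and H. Yang, On 3-graphs with vanishing codegree Tur\'an density, \emph{J. London Math. Soc.} (2025).
\bibitem{ES} G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, \emph{Adv. Math.} 231 (2012).
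\bibitem{FZ} V. Falgas-Ravry and Y. Zhao, Codegree thresholds for covering 3-uniform hypergraphs, \emph{SIAM J. Discrete Math.} 30 (2016).
\bibitem{FC} X. Fang and Y. Chen, On the codegree Tur\'an density of projective geometries, arXiv:2607.09173.
\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970.
\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem{HLTZ} J. Han, A. Lo, A. Treglown and Y. Zhao, Exact minimum codegree threshold for $K_4^-$-factors, \emph{Combin. Probab. Comput.} 26 (2017).
\bibitem{K} P. Keevash, A hypergraph regularity method for generalized Tur\'an problems, \emph{Random Structures Algorithms} 34 (2009).
\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015).
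\bibitem{KZ} P. Keevash and Y. Zhao, Codegree problems for projective geometries, \emph{J. Combin. Theory Ser. B} 97 (2007).
\bibitem{KPSS} D. King, S. Piga, M. Sales and B. Sch\"ulke, Characterizing 3-graphs with degenerate codegree Tur\'an density, arXiv:2610.36273.
\bibitem{Ko} J. Koml\'os, Tiling Tur\'an theorems, \emph{Combinatorica} 20 (2000).
\bibitem{KO} D. K\"uhn and D. Osthus, The minimum degree threshold for perfect graph packings, \emph{Combinatorica} 29 (2009).
\bibitem{Lang} R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.
\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015).
\bibitem{M} D. Mubayi, The co-degree density of the Fano plane, \emph{J. Combin. Theory Ser. B} 95 (2005).
\bibitem{My} R. Mycroft, Packing $k$-partite $k$-uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 138 (2016).
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009).
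\bibitem{ZG} T. Zhang and G. Ge, On the codegree density of $PG_m(q)$, \emph{SIAM J. Discrete Math.} 35 (2021).
\end{thebibliography}

\end{document}
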